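\documentclass[12pt,journal,final,onecolumn]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Zi}{\mathbb{Z}[\mathrm{i}]}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\defeq}{\triangleq}
\newcommand{\DoF}{\mathsf{DoF}}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\mi}{\mathsf{I}}
\newcommand{\dent}{\mathsf{h}}
\newcommand{\xent}{\bar{\mathsf{h}}}
\newcommand{\rnd}[1]{\lfloor #1\rceil}

\begin{document}

\title{Relay-Aided Networks with Blind Transmitters:\\ The Exact Number of Relays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
    Interference alignment usually requires the transmitters to know the
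    channel. Tian and Yener showed that this knowledge can be moved to
    half-duplex relays without losing any degrees of freedom. Their schemes use
    $(M-1)(N-1)$ single-antenna relays for the X channel with $M$ transmitters
    and $N$ receivers, and $K(K-2)$ such relays for the $K$-user interference
    channel. We ask how many relays are really needed.

    We answer this question exactly. For the X channel with $N\geq 3$ receivers,
    $M$ relays are necessary and sufficient, however large $N$ is. For the
    interference channel with $K\geq 3$ users, $K-1$ relays are necessary and
    sufficient. In our schemes, the transmitters send ordinary QAM symbols, and
    nonlinear maps at the relays make the channel from the relays to the
    receivers imitate almost any matrix of our choice. The converse holds for
    arbitrary codes. It runs one code under two independent draws of the relay
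    gains and shows that, with one relay fewer, a code attaining the full degrees
    of freedom would have to leave the relays essentially unused.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When the transmitters know the channel gains, the $K$-user interference channel
has $K/2$ degrees of freedom~\cite{cadambe08}, and the X channel with $M$
transmitters and $N$ receivers has $MN/(M+N-1)$~\cite{cadambe09}. When the
transmitters are \emph{blind}, i.e., know only the fading statistics, and the
fading is independent and identically distributed (i.i.d.), both numbers drop to
one~\cite{vaze12a}. The whole gain of interference alignment thus depends on
channel knowledge.

This knowledge need not be located at the transmitters. Tian and
Yener~\cite{tian13} showed that blind transmitters attain the same degrees of
freedom as informed ones if they are helped by enough half-duplex relays that
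know the channel. With single-antenna relays, their schemes use $(M-1)(N-1)$
relays for the X channel and $K(K-2)$ relays for the interference channel. These
numbers come from counting linear alignment equations against relay
coefficients, and they grow quadratically with the size of the network. They are
sufficient conditions. To our knowledge, the minimum number of relays has
remained open.

We determine this minimum for both channels.
\begin{itemize}
    \item \emph{X Channel:} For $N\geq 3$ receivers, the minimum is $M$. Once
        there is one relay per transmitter, further receivers need no further
        relays.
    \item \emph{Interference Channel:} For $K\geq 3$ users, the minimum is
        $K-1$.
\end{itemize}

There are two difficulties. First, so few relays have far fewer linear
coefficients than there are alignment equations. The usual remedy is to build
the transmit constellations from monomials in the channel gains, but blind
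transmitters cannot do that. We show that the relays can impose this structure
on their observations afterwards, at a negligible cost in information. Second,
the natural outer bound misses the answer by one relay. For the square X channel,
it cannot be improved by any argument that lets the relays cooperate. Our
converse therefore uses the fact that each relay acts on its own observation
alone.

\subsection{Related Work}

The closest work is~\cite{tian13}, whose network model we use. Related linear
schemes for the X channel appear in~\cite{frank14}. With informed transmitters,
relays do not increase the degrees of freedom of these fully connected
networks~\cite{cadambe09b}, so $MN/(M+N-1)$ and $K/2$ are the right targets.

For two-hop networks without direct links, $K$ relays suffice to separate $K$
flows. Applied with half-duplex relays, such schemes give $K/2$ degrees of
freedom using $K$ relays. The scheme in~\cite{jeon11} waits for matching channel
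states and needs a symmetric fading law. Aligned network
diagonalization~\cite{shomorony14} needs no such symmetry, but its transmitters
know the channel. Neither scheme reaches $K-1$ relays or the degrees of freedom
of the X channel.

Our schemes borrow from~\cite{shomorony14} the idea that a relay can represent
its observation by a polynomial and then evaluate that polynomial at a different
point. They also use the constellations of real interference
alignment~\cite{motahari14}. For complex gains, the analysis of these
constellations rests on a theorem of Kleinbock~\cite{kleinbock02}, as
in~\cite{maddah10,maddah15}. As in~\cite{maddah15}, we apply that theorem to a
matrix derived from the channel and then pull back the exceptional null set. The
step that removes channel knowledge from the transmitters is the covering
argument of Ruzsa~\cite{ruzsa99}.

The first part of our converse uses the statistical equivalence of channel
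outputs, a standard tool when channel knowledge is absent or
delayed~\cite{vaze12a,vaze12b}. Comparing several channel realizations under one
code is familiar from compound channels~\cite{weingarten07}. Here, however, the
relays know the realization and may adapt to it.

\subsection{Organization}

Section~\ref{sec:problem} defines the model. Section~\ref{sec:main} states the
results and explains the ideas behind them. Sections~\ref{sec:ach}
and~\ref{sec:conv} prove achievability and the converse, and
Section~\ref{sec:discussion} discusses extensions.

\section{Problem Formulation}
\label{sec:problem}

The network has $M$ transmitters, $N$ receivers, and $R$ relays, each with one
antenna. We write $[n]\defeq\{1,\dots,n\}$. A code of block length $n$ splits
$[n]$ in advance into a set $\mc{L}$ of slots in which the relays listen and a
set $\mc{T}$ of slots in which they transmit. The transmitters may be active in
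all slots. Denote by $X_i(t)$ and $U_r(t)$ the inputs of transmitter $i$ and
relay $r$, with $U_r(t)=0$ for $t\in\mc{L}$. Relay $r$ and receiver $j$ observe
\begin{align*}
    Z_r(t) & = \sum_{i=1}^M f_{ri}(t)X_i(t)+\tilde{\nu}_r(t), && t\in\mc{L}, \\
    Y_j(t) & = \sum_{i=1}^M h_{ji}(t)X_i(t)+\sum_{r=1}^R g_{jr}(t)U_r(t)+\nu_j(t), && t\in[n].
\end{align*}
The noise terms are independent standard complex Gaussians. The gains are
i.i.d.\ over links and time, with a bounded density on $\C$ and a finite second
moment. This includes Rayleigh and Rician fading. We collect the gains of one
slot in matrices $F$, $G$, and $H$.

In the \emph{X channel}, transmitter $i$ has a message $W_{ji}$ for every
receiver $j$. In the \emph{interference channel}, $M=N=K$ and only the messages
$W_{jj}$ are present. The messages are uniform and independent. We denote by
$W_j$ the collection of messages for receiver $j$.

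The codeword of each transmitter is a function of its messages only. The input
$U_r(t)$ is a function of the past observations of relay $r$ and of all gains up
to and including time $t$. Each receiver decodes from its own observations and
all gains. Every transmitter and relay has expected average power at most $P$.
Let $C(P)$ be the supremum of the sum rates achievable with vanishing error
probability. The sum degrees of freedom are
\begin{equation*}
    \DoF \defeq \liminf_{P\to\infty}\frac{C(P)}{\log P}.
\end{equation*}
All results remain true with $\limsup$ in this definition.

\begin{remark}[\emph{Relay Schedule}]
    The relays share one schedule, which does not depend on the gains or the
    messages. The code designer is otherwise free to choose it. In particular,
    the relays never hear each other.
\end{remark}

\section{Main Results}
\label{sec:main}

Our main result gives the number of relays with which blind transmitters match
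informed ones.

\begin{theorem}
    \label{thm:main}
    For the X channel with $M\geq 2$ and $N\geq 3$,
    \begin{equation*}
        \DoF \geq \frac{MN}{M+N-1} \quad\text{if and only if}\quad R\geq M.
    \end{equation*}
    For the interference channel with $K\geq 3$,
    \begin{equation*}
        \DoF \geq \frac{K}{2} \quad\text{if and only if}\quad R\geq K-1.
    \end{equation*}
\end{theorem}

For example, the X channel with ten transmitters and ten receivers needs $10$
relays instead of $81$, and the ten-user interference channel needs $9$ instead
of $80$. Necessity is a consequence of the following bound.

\begin{theorem}
    \label{thm:converse}
    For both channels and all $R\geq 0$,
    \begin{equation}
        \label{eq:weak}
        \DoF \leq \frac{N(R+1)}{N+R}.
    \end{equation}
    If $N\geq 3$ and $R\geq 1$, then, with $\theta\defeq 1/(4NR)$,
    \begin{equation}
        \label{eq:strict}
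        \DoF \leq \frac{N(R+1)+\theta}{N+R+\theta} < \frac{N(R+1)}{N+R}.
    \end{equation}
\end{theorem}

The right side of~\eqref{eq:weak} is strictly increasing in $R$ for $N\geq 2$.
It equals $MN/(M+N-1)$ at $R=M-1$. For $N=K$, it equals $K/2$ at $R=K-2$.
Hence~\eqref{eq:strict} rules out these two values of $R$, and~\eqref{eq:weak}
rules out all smaller ones. This proves the necessity part of
Theorem~\ref{thm:main}.

\begin{remark}[\emph{Two Receivers}]
    For the X channel with $N=2$, the bound~\eqref{eq:weak} requires $M-1$
    relays, which is the number used in~\cite{tian13}. The two-user interference
    channel needs no relay. The minimum is thus known in every case.
\end{remark}

\begin{remark}[\emph{Separate Versus Joint Relays}]
    For the X channel with $M=N$, one relay with $M-1$ antennas is
    sufficient~\cite{tian13}. By Theorem~\ref{thm:main}, $M-1$ separate antennas
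    are not sufficient when $M\geq 3$.
\end{remark}

The rest of this section describes the arguments informally.

\subsection{Virtual Relay Gains}

Suppose the relays hold $Z=(Z_1,\dots,Z_R)$ and their channel to the receivers
is $G$. We would like receiver $j$ to learn $(EZ)_j$, where $E$ is some other
$N\times R$ matrix. We call $E$ a \emph{virtual} channel matrix.

Relay $r$ writes its observation as
\begin{equation*}
    Z_r \approx s_r+\Gamma p_r(E).
\end{equation*}
Here $\Gamma$ is a scale factor, $p_r$ is an integer polynomial in a matrix
$\xi=(\xi_{jr})$ of variables, and $s_r$ is an offset of small entropy. The relay
discards the offset and sends $\Gamma p_r(G)$. Receiver $j$ then observes a noisy
version of $\Gamma q_j(G)$, where
\begin{equation*}
    q_j \defeq \sum_{r=1}^R \xi_{jr}p_r.
\end{equation*}
For almost every $G$, this observation identifies the polynomial $q_j$. The
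receiver evaluates it at $E$ and obtains $(EZ)_j$, up to the offsets. The last
step can also be reversed: a receiver that knows $(EZ)_j$ knows $q_j$, again up
to the offsets.

\subsection{The Interference Channel with $K-1$ Relays}

In the first slot, the transmitters send symbols $x=(x_1,\dots,x_K)$. Ignoring
noise, the receivers observe $Hx$ and the relays observe $Fx$. The kernel of $F$
is one dimensional, so there is a diagonal matrix $D$ that agrees with $H$ on
this kernel. We can then write $D-H=EF$. In the second slot, the relays use $E$
as the virtual channel. Each receiver adds its two quantities and obtains its
entry of $Hx+EFx=Dx$, which contains no interference.

\subsection{The X Channel with $M$ Relays}

In slot $l\in[N]$, the transmitters send the $M$ symbols meant for receiver $l$.
That receiver needs $M-1$ more equations, and every other receiver overhears one.
In each of $M-1$ further slots, the relays superimpose $N$ transmissions, each
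with its own virtual channel. The virtual channel for the symbols of receiver $l$
gives that receiver a new equation. It gives every other receiver the equation
that it has already overheard and can therefore remove. Thus $MN$ symbols are
delivered in $M+N-1$ slots.

\subsection{Why One Relay Fewer Is Not Enough}

Consider a code that attains~\eqref{eq:weak}. We show that, given $W_j$, the
observations of receiver $j$ in $\mc{L}$ determine its observations in $\mc{T}$.
Moreover, given $W_j$, its observations in $\mc{L}$ and those of the $R$ relays
are mutually independent. Both statements hold up to negligible entropy.

Now redraw the gains $G$, keep everything else fixed, and subtract the two
outputs of receiver $j$. The transmitters' signals cancel. What remains is a sum
of one term per relay, and the two properties above force each term to be
determined by $W_j$. Using two receivers $j$ and $k$, we can solve for each relay
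input, which is therefore determined by $(W_j,W_k)$. With three receivers, this
holds for three different pairs of independent messages, so the relay inputs
carry negligible entropy. Without the relays, however, the network has only one
degree of freedom.

\section{Proof of Achievability}
\label{sec:ach}

\subsection{Preliminaries}

We write $\ent$, $\dent$, and $\mi$ for entropy, differential entropy, and mutual
information. Let $\rnd{z}\in\Zi$ be the Gaussian integer nearest to $z$, applied
componentwise to vectors. A subset of $\C$ is \emph{separated} if its points are
at pairwise distance at least one. The following standard facts are proved in
Appendix~\ref{sec:app_round}.

\begin{lemma}
    \label{thm:round}
    There is an absolute constant $c_0$ with the following properties.
    \begin{enumerate}
        \item[(a)] If $T$ takes values in a separated set and
            $\E|T-\phi(V)|^2\leq\sigma^2$ for some function $\phi$, then
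            $\ent(T|V)\leq\log(1+\sigma^2)+c_0$.
        \item[(b)] Let $Y=S+\nu\in\C^k$, where $\nu$ is standard complex
            Gaussian and independent of $(S,V,W)$. Then
            \begin{equation*}
                \ent(\rnd{Y}|V)\leq \mi(S;Y|V)+c_0k,
                \qquad
                \mi(W;Y|V)\leq \mi(W;\rnd{Y}|V)+c_0k.
            \end{equation*}
    \end{enumerate}
\end{lemma}

We use one result from Diophantine approximation, due to
Kleinbock~\cite{kleinbock02}. A stronger, multiplicative form is restated
in~\cite{maddah15}.

\begin{theorem}
    \label{thm:kleinbock}
    Let $\phi_1,\dots,\phi_{I-1}$ be holomorphic functions on $\C^m$ such that
    $1,\phi_1,\dots,\phi_{I-1}$ are linearly independent over the reals. For
    every $\varepsilon>0$ and almost every $z\in\C^m$, only finitely many
    $(k_0,\dots,k_{I-1})\in\Z^I$ with $(k_1,\dots,k_{I-1})\neq 0$ satisfy
    \begin{equation*}
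        \Big| k_0+\sum_{i=1}^{I-1}k_i\phi_i(z)\Big|
        \leq \Big(\max_{i\geq 1}|k_i|\Big)^{-(I/2-1+\varepsilon)}.
    \end{equation*}
\end{theorem}

Let $\xi=(\xi_{jr})$ be an $N\times R$ matrix of variables, and set $m\defeq NR$.
Denote by $\mc{P}_L(Q)$ the set of polynomials in $\xi$ that have degree less
than $L$ in each variable and integer coefficients in $[-Q,Q]$. The polynomials
in $\mc{P}_{L+1}(Q)$ involve $I\defeq(L+1)^m$ monomials. Call a matrix
$E\in\C^{N\times R}$ \emph{regular} if, for every $L$, there is a $c>0$ such that
\begin{equation}
    \label{eq:regular}
    |p(E)| \geq cQ^{-(I-1)/2}
    \quad\text{for all $Q\geq 1$ and all nonzero $p\in\mc{P}_{L+1}(Q)$.}
\end{equation}
Almost every matrix is regular. To see this, apply Theorem~\ref{thm:kleinbock} to
the monomials with $\varepsilon=1/2$. Almost every $E$ is a root of no nonzero
integer polynomial, so the finitely many exceptions can be absorbed into $c$.

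From now on, fix $L$ and set
\begin{equation*}
    Q \defeq \big\lfloor P^{1/(I+3)}\big\rfloor, \qquad
    \Gamma \defeq Q^{I/2}, \qquad
    \eta \defeq 1-\frac{L^m}{I+3}.
\end{equation*}
Then $|\mc{P}_L(Q)|\geq P^{1-\eta}$, and $\eta\to 0$ as $L\to\infty$. In this
section, asymptotic notation refers to $P\to\infty$. The implied constants may
depend on $L$ and on the channel realization.

For regular $E$ and large $P$, the map $p\mapsto\Gamma p(E)$ on
$\mc{P}_{L+1}(2NRQ)$ has two properties.
\begin{enumerate}
    \item[(P1)] It is injective, and its image is separated. Indeed,
        by~\eqref{eq:regular}, the values of two distinct polynomials differ by
        at least $c\Gamma(4NRQ)^{-(I-1)/2}$, which grows like $\sqrt{Q}$.
    \item[(P2)] Its values have modulus at most $\sqrt{P}$. Indeed, they are
        $O(\Gamma Q)$, and $\Gamma Q\leq P^{(I+2)/(2I+6)}$.
\end{enumerate}

The next lemma represents an arbitrary number by a polynomial in $E$ and an
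offset. Because the number is arbitrary, the transmitters need not know $E$.

\begin{lemma}
    \label{thm:expand}
    For every $P\geq 1$, there is a Borel rule that assigns to each matrix
    $E\in\C^{N\times R}$ and each $z\in\C$ an offset $s\in\Zi$ and a polynomial
    $p\in\mc{P}_L(2Q)$ with
    \begin{equation}
        \label{eq:expand}
        |z-s-\Gamma p(E)| \leq 2.
    \end{equation}
    If $E$ is regular and $z$ is random with $\E|z|^2=O(P)$, then
    $\ent(s)\leq\eta\log P+O(1)$.
\end{lemma}
\begin{IEEEproof}
    Let $\beta\defeq\lceil\sqrt{P}\rceil$, and let $\Sigma$ be the set of
    Gaussian integers with real and imaginary parts in $\{0,\dots,\beta-1\}$.
    Let $\mc{C}$ be the union of the open discs of radius $1/2$ around the points
    $\Gamma p(E)$ with $p\in\mc{P}_L(Q)$. Go through $\Sigma$ in a fixed order
    and greedily select a maximal set $\mc{S}\subset\Sigma$ for which the
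    translates $s'+\mc{C}$, $s'\in\mc{S}$, are pairwise disjoint.

    Write $\rnd{z}=\beta w+y$ with $w\in\Zi$ and $y\in\Sigma$. By maximality,
    $y+\mc{C}$ meets $s'+\mc{C}$ for some $s'\in\mc{S}$. Hence
    $|y-s'-\Gamma p(E)|<1$, where $p$ is a difference of two polynomials in
    $\mc{P}_L(Q)$. Take the first such pair $(s',p)$ in a fixed order, and put
    $s\defeq\beta w+s'$. This gives~\eqref{eq:expand}. The rule is Borel, since
    it consists of rounding and finitely many comparisons of continuous functions
    of $E$.

    Now let $E$ be regular and $P$ large. By (P1), the set $\mc{C}$ has area at
    least $(\pi/4)P^{1-\eta}$. By (P2), all its translates by points of $\Sigma$
    lie in one square of side $5\sqrt{P}$. Comparing areas gives
    $|\mc{S}|\leq 32P^{\eta}$. Since $\E|w|^2=O(1)$, Lemma~\ref{thm:round}(a)
    gives $\ent(w)=O(1)$. Therefore
    $\ent(s)\leq\ent(w)+\log|\mc{S}|\leq\eta\log P+O(1)$.
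\end{IEEEproof}

We call $(s,p)$ the \emph{expansion of $z$ at $E$}. Suppose that $(s_r,p_r)$ is
the expansion of $Z_r$ at $E$ for each $r\in[R]$, and let
$q_j=\sum_r\xi_{jr}p_r$. Multiplying~\eqref{eq:expand} by $|E_{jr}|$ and summing
over $r$ shows that
\begin{equation}
    \label{eq:virtual}
    (EZ)_j = (Es)_j+\Gamma q_j(E)+O(1),
\end{equation}
where $Z=(Z_r)_r$ and $s=(s_r)_r$.

Both schemes work in short frames. All symbols are independent and uniform on the
set $\mc{X}$ of Gaussian integers of modulus at most $\sqrt{P}$, for which
$\log|\mc{X}|=\log P+O(1)$. A relay that is instructed to send a value of modulus
above $\sqrt{P}$ sends zero instead, so the power constraints always hold. If $G$
is regular, then by (P2) this does not happen for large $P$. Surplus relays stay
silent.

We first analyze a single frame with fixed gains. We write $a\approx b$ if
$\E|a-b|^2=O(1)$.

\subsection{Achievable Scheme for the Interference Channel}
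\label{sec:ach_ic}

Let $R=K-1$. A frame has two slots. In the first slot, transmitter $k$ sends
$x_k$. The receivers observe $A\approx Hx$, and the relays observe $Z\approx Fx$.

For almost every $F$, the kernel of $F$ is spanned by a vector $u$ with no zero
entry. Let $D$ be the diagonal matrix with entries $D_{kk}\defeq(Hu)_k/u_k$. Then
$(D-H)u=0$, so there is a unique $E\in\C^{K\times(K-1)}$ with
\begin{equation}
    \label{eq:icE}
    EF = D-H.
\end{equation}
Appendix~\ref{sec:app_null} shows that, for almost every $(H,F)$, the matrix $E$
is regular and $D$ is invertible. Fix such a pair, and fix a regular matrix $G$
for the second slot.

Relay $r$ computes the expansion $(s_r,p_r)$ of $Z_r$ at $E$. In the second slot,
the transmitters are silent and relay $r$ sends $\Gamma p_r(G)$. Receiver $k$
observes
\begin{equation*}
    B_k \approx \Gamma q_k(G), \qquad
    q_k=\sum_r\xi_{kr}p_r \in \mc{P}_{L+1}(2RQ).
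\end{equation*}
By (P1) and Lemma~\ref{thm:round}(a), we have $\ent(q_k|B_k)=O(1)$.
By~\eqref{eq:icE} and~\eqref{eq:virtual},
\begin{equation*}
    D_{kk}x_k = (Hx)_k+(EFx)_k
    \approx A_k+(EZ)_k
    \approx A_k+(Es)_k+\Gamma q_k(E).
\end{equation*}
Lemma~\ref{thm:round}(a) now gives $\ent(x_k|A_k,q_k,s)=O(1)$. Hence
$\ent(x_k|A_k,B_k)\leq\ent(s)+O(1)$, and Lemma~\ref{thm:expand} yields
\begin{equation}
    \label{eq:mi_ic}
    \mi(x_k;A_k,B_k) \geq (1-K\eta)\log P-O(1).
\end{equation}

\subsection{Achievable Scheme for the X Channel}

Let $R=M$. A frame has $N+M-1$ slots. In slot $l\in[N]$, transmitter $i$ sends
its symbol $x_{li}$ for receiver $l$. Write $x_l=(x_{li})_i$, and let $H_l$ and
$F_l$ be the gains of this slot. Receiver $j$ observes
$A_{jl}\approx(H_lx_l)_j$, and the relays observe $Z_l\approx F_lx_l$.

The scheme uses fixed row vectors $v_1,\dots,v_{M-1}\in\C^M$. For $l\in[N]$ and
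$a\in[M-1]$, define the virtual channel
\begin{equation*}
    E_{la} \defeq \text{the matrix $H_lF_l^{-1}$ with its row $l$ replaced by $v_a$.}
\end{equation*}
Appendix~\ref{sec:app_null} shows that the vectors $v_a$ can be chosen so that,
for every $l$ and almost every $(H_l,F_l)$:
\begin{enumerate}
    \item[(X1)] The matrix $F_l$ is invertible, and all $E_{la}$ are regular.
    \item[(X2)] Row $l$ of $H_lF_l^{-1}$ and $v_1,\dots,v_{M-1}$ form a basis of
        $\C^M$.
\end{enumerate}
Fix such gains, and fix a regular matrix $G_a$ for each slot $N+a$.

For every $l$ and $a$, relay $r$ computes the expansion $(s_{lar},p_{lar})$ of
its observation $Z_{lr}$ at $E_{la}$. In slot $N+a$, the transmitters are silent
and relay $r$ sends $\Gamma\sum_{l}p_{lar}(G_a)$. Receiver $j$ observes
\begin{equation}
    \label{eq:xB}
    B_{ja} \approx \Gamma\sum_{l=1}^N q_{jla}(G_a), \qquad
    q_{jla}\defeq\sum_r\xi_{jr}p_{lar}.
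\end{equation}
The polynomials $q_{jla}$ and their sum over $l$ lie in $\mc{P}_{L+1}(2NRQ)$.

Let $Y_j$ denote all observations of receiver $j$ in the frame. Write
$s_{la}=(s_{lar})_r$, and let $s$ denote all the offsets. Call a discrete random
variable \emph{known} if its entropy given $(Y_j,s)$ is $O(1)$. We show in three
steps that $x_j$ is known.

First, $\sum_l q_{jla}$ is known for every $a$. This follows from~\eqref{eq:xB},
property (P1) for $G_a$, and Lemma~\ref{thm:round}(a).

Second, let $l\neq j$. Row $j$ of $E_{la}$ equals row $j$ of $H_lF_l^{-1}$, so
$(E_{la}Z_l)_j\approx A_{jl}$. By~\eqref{eq:virtual},
\begin{equation*}
    \Gamma q_{jla}(E_{la}) \approx A_{jl}-(E_{la}s_{la})_j.
\end{equation*}
By (P1) for $E_{la}$ and Lemma~\ref{thm:round}(a), the polynomial $q_{jla}$ is
known. Subtracting these polynomials from the sum in the first step shows that
$q_{jja}$ is known.

Third, row $j$ of $E_{ja}$ is $v_a$. Using~\eqref{eq:virtual} again,
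\begin{equation*}
    v_aF_jx_j \approx v_as_{ja}+\Gamma q_{jja}(E_{ja}), \qquad a\in[M-1].
\end{equation*}
Together with $(H_jx_j)_j\approx A_{jj}$, these are $M$ approximate linear
equations in $x_j$. They are linearly independent by (X2). Solving them and
applying Lemma~\ref{thm:round}(a) to each component shows that $x_j$ is known.

It follows that $\ent(x_{ji}|Y_j)\leq\ent(s)+O(1)$. There are fewer than $NM^2$
offsets, so Lemma~\ref{thm:expand} yields
\begin{equation}
    \label{eq:mi_x}
    \mi(x_{ji};Y_j) \geq (1-NM^2\eta)\log P-O(1).
\end{equation}

\subsection{Coding Across Frames}

The bounds~\eqref{eq:mi_ic} and~\eqref{eq:mi_x} hold for almost every realization
$\Omega$ of the gains of a frame. Let $x$ be any of the symbols, and let $Y$ be
the observations of its receiver. By Fatou's lemma,
\begin{equation*}
    \liminf_{P\to\infty}\frac{\mi(x;Y|\Omega)}{\log P} \geq 1-\kappa\eta,
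\end{equation*}
where $\kappa=K$ for the interference channel and $\kappa=NM^2$ for the X
channel.

Give each message an independent random codebook with i.i.d.\ entries uniform on
$\mc{X}$, and send one entry per frame. The relays process each frame separately.
Averaged over the other codebooks, the channel from $x$ to $(Y,\Omega)$ is
therefore memoryless. The channel coding theorem and a union bound give
deterministic codebooks with which all messages are decoded at any rates below
the corresponding values of $\mi(x;Y|\Omega)$ per frame. These codebooks do not
depend on the gains.

The schemes thus achieve $(1-\kappa\eta)K/2$ and $(1-\kappa\eta)MN/(M+N-1)$
degrees of freedom. Letting $L\to\infty$ proves the sufficiency part of
Theorem~\ref{thm:main}. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:converse}}
\label{sec:conv}

\subsection{Preliminaries}

Fix $P\geq 2$ and a sequence of codes with vanishing error probability. Let
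$\Omega$ consist of all gains in the block, together with an independent copy
$(g'_{jr}(t))$ of the gains from the relays to the receivers. \emph{Every entropy
and mutual information in this section is conditioned on $\Omega$}, which we omit
from the notation.

We write $a\lesssim b$ if $a\leq b+cn$ for all large $n$, where $c$ depends only
on $M$, $N$, $R$, and the fading law. In particular, $c$ does not depend on $P$.
Define
\begin{equation*}
    \ell\defeq n\log P, \qquad w_j\defeq\ent(W_j), \qquad w\defeq\sum_j w_j,
\end{equation*}
and let $W=(W_1,\dots,W_N)$. For a vector $V\in\C^k$, let
$\xent(V|\cdot)\defeq\dent(V|\cdot)-k\log(\pi e)$ be its differential entropy in
excess of that of the noise.

Let $Z_r$ be all observations of relay $r$, let $Z=(Z_1,\dots,Z_R)$, and let
$Z_{-r}$ be $Z$ without $Z_r$. Split $Y_j=(A_j,B_j)$ into the slots in $\mc{L}$
and in $\mc{T}$. Subtracting the relay signals from $B_j$ gives
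\begin{equation*}
    \tilde{B}_j(t) \defeq B_j(t)-\sum_r g_{jr}(t)U_r(t),
\end{equation*}
and we set $\tilde{Y}_j\defeq(A_j,\tilde{B}_j)$.

Fano's inequality gives $\ent(W_j|Y_j)\lesssim 0$. By the Cauchy--Schwarz
inequality, the power of the signal in $Y_j(t)$ is at most the squared norm of
its gains times the squared norm of all inputs. The Gaussian entropy bound, the
inequality $\log(1+ab)\leq\log(1+a)+\log(1+b)$, and Jensen's inequality then give
\begin{equation}
    \label{eq:power}
    \xent(Y_j)\lesssim\ell, \qquad \xent(\tilde{Y}_j)\lesssim\ell.
\end{equation}

The transmitters' inputs are independent of the gains, and the gains are i.i.d.
This has two consequences.
\begin{enumerate}
    \item[(S1)] An information measure of $(W,Z,\tilde{Y}_j)$ does not change
        when $\tilde{Y}_j$ is replaced by $\tilde{Y}_k$.
    \item[(S2)] For all $r$ and $j$, we have $\xent(Z_r|W_j)=\xent(A_j|W_j)$.
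\end{enumerate}

\subsection{A First Bound and Its Slack}

For each receiver $j$, define
\begin{equation*}
    a_j \defeq \xent(A_j|W_j), \qquad
    b_j \defeq \xent(B_j|A_j,W_j), \qquad
    c_j \defeq (R+1)a_j-\xent(Z,A_j|W_j).
\end{equation*}
We have $b_j\geq 0$, because $B_j$ contains independent noise. By (S2) and
subadditivity of entropy, we have $c_j\geq 0$, and for every relay $r$,
\begin{equation}
    \label{eq:corr}
    \mi(Z_r;A_j,Z_{-r}|W_j)
    = a_j+\xent(A_j,Z_{-r}|W_j)-\xent(Z,A_j|W_j)
    \leq c_j.
\end{equation}

Fano's inequality and~\eqref{eq:power} give
\begin{equation}
    \label{eq:one}
    w_j \lesssim \xent(Y_j)-\xent(Y_j|W_j) \lesssim \ell-a_j-b_j.
\end{equation}
Next, $Y_k$ is a function of $(Z,\tilde{Y}_k)$ and $\Omega$. Hence, by (S1),
\begin{equation*}
    \ent(W_k|Z,\tilde{Y}_j)=\ent(W_k|Z,\tilde{Y}_k)\leq\ent(W_k|Y_k)\lesssim 0
\end{equation*}
for every $k$. It follows that
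\begin{align}
    w-w_j
    & \lesssim \mi(W;Z,\tilde{Y}_j|W_j) \notag\\
    & = \xent(Z,A_j|W_j)+\xent(\tilde{B}_j|Z,A_j,W_j) \notag\\
    & \leq (R+1)a_j-c_j+b_j. \label{eq:two}
\end{align}
The equality holds because only noise remains in $(Z,\tilde{Y}_j)$ once $W$ is
given. The last step holds because $B_j-\tilde{B}_j$ is a function of $Z$ and
$\Omega$.

Adding $R+1$ times~\eqref{eq:one} to~\eqref{eq:two} gives
$Rw_j+w+Rb_j+c_j\lesssim(R+1)\ell$. Summing over $j$, we obtain
\begin{equation}
    \label{eq:slack}
    (N+R)w+\sum_{j=1}^N(Rb_j+c_j) \lesssim N(R+1)\ell.
\end{equation}
Drop the nonnegative sum, divide by $\ell$, and let first $n$ and then $P$ tend
to infinity. This proves~\eqref{eq:weak}.

From here on, assume that $N\geq 3$ and $R\geq 1$, and put
\begin{equation*}
    \Delta \defeq \sum_{j=1}^N(b_j+c_j).
\end{equation*}

\subsection{The Slack Bounds the Entropy of the Relay Inputs}

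Run the same code with the gains $g'$ in place of $g$. Keep the messages, the
noise, and all other gains. Then $Z$ and $\tilde{Y}_j$ are unchanged. Denote the
new relay inputs by $U'_r$ and the new outputs in $\mc{T}$ by $B'_j$. By
symmetry, $\xent(B'_j|A_j,W_j)=b_j$. Lemma~\ref{thm:round}(b) therefore gives
\begin{equation}
    \label{eq:Bsmall}
    \ent(\rnd{B_j}|A_j,W_j)\lesssim b_j, \qquad
    \ent(\rnd{B'_j}|A_j,W_j)\lesssim b_j.
\end{equation}

For $t\in\mc{T}$, define
\begin{equation*}
    J_{jr}(t) \defeq g_{jr}(t)U_r(t)-g'_{jr}(t)U'_r(t).
\end{equation*}
Then $\sum_r J_{jr}=B_j-B'_j$. Moreover, $J_{jr}$ is a function of $Z_r$ and
$\Omega$ alone. This is where we use that the relays are separate.

Given $\rnd{B_j}$, $\rnd{B'_j}$, $Z_{-r}$, and $\Omega$, each $J_{jr}(t)$ is
confined to a square of side two. By~\eqref{eq:Bsmall}, we get
$\ent(\rnd{J_{jr}}|A_j,Z_{-r},W_j)\lesssim 2b_j$. Data processing
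and~\eqref{eq:corr} now yield
\begin{align}
    \ent(\rnd{J_{jr}}|W_j)
    & \leq \ent(\rnd{J_{jr}}|A_j,Z_{-r},W_j)+\mi(Z_r;A_j,Z_{-r}|W_j) \notag\\
    & \lesssim 2b_j+c_j. \label{eq:Jsmall}
\end{align}

Take two receivers $j\neq k$. In each slot of $\mc{T}$, almost surely,
\begin{equation*}
    U_r = \frac{g'_{kr}J_{jr}-g'_{jr}J_{kr}}{g_{jr}g'_{kr}-g'_{jr}g_{kr}}.
\end{equation*}
Hence $\rnd{J_{jr}}$, $\rnd{J_{kr}}$, and $\Omega$ confine $U_r$ in that slot to
a disc of radius
\begin{equation*}
    \rho \defeq \frac{|g'_{kr}|+|g'_{jr}|}{|g'_{kr}|\,\big|g_{jr}-g'_{jr}g_{kr}/g'_{kr}\big|}.
\end{equation*}
Such a disc allows $O((1+\rho)^2)$ values of the rounded input. A gain $g$ has a
bounded density, so $\E\log(1+1/|g-z|)$ is bounded uniformly in $z\in\C$.
Together with the independence of the gains and their finite second moment, this
gives $\E\log(1+\rho)<\infty$. By~\eqref{eq:Jsmall}, we conclude that
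\begin{equation}
    \label{eq:pair}
    \ent(\rnd{U_r}|W_j,W_k) \lesssim (2b_j+c_j)+(2b_k+c_k).
\end{equation}

If $T$ is discrete and $V_1,V_2$ are independent, then
$\mi(T;V_1)+\mi(T;V_2)\leq\ent(T)$, or equivalently
$\ent(T)\leq\ent(T|V_1)+\ent(T|V_2)$. We apply this twice, the second time
conditionally on $W_2$, to obtain
\begin{align}
    \ent(\rnd{U_r})
    & \leq \ent(\rnd{U_r}|W_1,W_3)+\ent(\rnd{U_r}|W_2) \notag\\
    & \leq \ent(\rnd{U_r}|W_1,W_3)+\ent(\rnd{U_r}|W_1,W_2)+\ent(\rnd{U_r}|W_2,W_3) \notag\\
    & \lesssim 4\Delta, \label{eq:Usmall}
\end{align}
where the last step is by~\eqref{eq:pair}. This is where we use $N\geq 3$.

\subsection{Removing the Relays}

Given $\tilde{Y}_j$, all $\rnd{U_r}$, and $\Omega$, each $Y_j(t)$ lies in a disc
of radius $\sum_r|g_{jr}(t)|$. By~\eqref{eq:Usmall}, it follows that
$\ent(\rnd{Y_j}|\tilde{Y}_j)\lesssim 4R\Delta$. Fano's inequality,
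Lemma~\ref{thm:round}(b), and (S1) give
\begin{equation*}
    w_j \lesssim \mi(W_j;\rnd{Y_j})
    \leq \mi(W_j;\tilde{Y}_j)+\ent(\rnd{Y_j}|\tilde{Y}_j)
    \lesssim \mi(W_j;\tilde{Y}_1)+4R\Delta.
\end{equation*}
The messages are independent, so
$\sum_j\mi(W_j;\tilde{Y}_1)\leq\mi(W;\tilde{Y}_1)\lesssim\ell$
by~\eqref{eq:power}. Thus $w\lesssim\ell+4NR\Delta$, which is the same as
$\theta(w-\ell)\lesssim\Delta$. Since $R\geq 1$, the sum in~\eqref{eq:slack} is
at least $\Delta$. Therefore
\begin{equation*}
    (N+R+\theta)\,w \lesssim \big(N(R+1)+\theta\big)\ell.
\end{equation*}
Dividing by $\ell$ and taking limits as before proves the first inequality
in~\eqref{eq:strict}. The second holds because $N(R+1)>N+R$. \hfill\IEEEQED

\section{Conclusions and Discussion}
\label{sec:discussion}

We have found the exact number of single-antenna half-duplex relays that make
channel knowledge at the transmitters unnecessary for the degrees of freedom of
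the X channel and the interference channel. In both cases, this number is linear
in the number of transmitters.

The schemes do not rely on time variation. Each of the conditions they require
involves the gains of a single slot. The bounds~\eqref{eq:mi_ic}
and~\eqref{eq:mi_x} therefore also hold for almost every time-invariant channel.
The scheme of Section~\ref{sec:ach_ic} applies as well to a two-hop network with
$K$ sources, $K$ full-duplex relays, $K$ destinations, and no direct links. Taking
$H=0$ and $E=F^{-1}$, it attains the $K$ degrees of freedom found
in~\cite{shomorony14} with blind sources. Like other schemes based on real
interference alignment, ours need a very high signal-to-noise ratio to approach
their limits.

Two questions are not settled here. The first is the exact value of $\DoF$ when
the number of relays is below the threshold. We have not optimized the constant
$\theta$, and we do not expect~\eqref{eq:strict} to be tight. The second is
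whether fewer relays suffice if they are full duplex or follow individual
schedules, since our converse uses the common half-duplex schedule.

\appendices

\section{Proof of Lemma~\ref{thm:round}}
\label{sec:app_round}

For part (a), let $e\defeq T-\phi(V)$. Let $d$ be independent of $e$ and uniform
on the unit square centered at the origin. Then $|\rnd{e}+d|\leq|e|+\sqrt{2}$, so
the Gaussian entropy bound gives
\begin{equation*}
    \ent(\rnd{e}) = \dent(\rnd{e}+d) \leq \log\big(\pi\mathrm{e}\,(2\sigma^2+4)\big).
\end{equation*}
Given $V$ and $\rnd{e}$, the variable $T$ lies in a unit square. Such a square
contains at most four points of a separated set. Hence
$\ent(T|V)\leq\ent(\rnd{e})+\log 4$.

For part (b), apply part (a) to each component of $\rnd{Y}$. This gives
$\ent(\rnd{Y}|S)\leq c_1k$ for an absolute constant $c_1$. The first inequality
follows from
\begin{equation*}
    \ent(\rnd{Y}|V) = \mi(S;\rnd{Y}|V)+\ent(\rnd{Y}|S,V) \leq \mi(S;Y|V)+c_1k.
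\end{equation*}
For the second, note that $\dent(Y|\rnd{Y},V)\leq 0$, because $\rnd{Y}$ confines
$Y$ to a set of unit volume. On the other hand,
\begin{equation*}
    \dent(Y|\rnd{Y},W,V) \geq \dent(Y|\rnd{Y},S,W,V)
    = \dent(\nu)-\ent(\rnd{Y}|S) \geq -c_1k.
\end{equation*}
Thus $\mi(W;Y|\rnd{Y},V)\leq c_1k$, and the chain rule completes the proof.
\hfill\IEEEQED

\section{Regularity of the Virtual Channel Matrices}
\label{sec:app_null}

Consider first the interference channel. Fix $F$ whose kernel is spanned by a
vector $u$ with no zero entry. The map $H\mapsto E$ defined by~\eqref{eq:icE} is
linear. It is also surjective: given any $E_0$, the choice $H=-E_0F$ yields
$Hu=0$, hence $D=0$ and $E=E_0$. The preimage of a null set under a surjective
linear map is null, so $E$ is regular for almost every $H$. Each $D_{kk}$ is a
nonzero linear function of $H$, so it vanishes only on a null set. By Fubini's
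theorem, $E$ is regular and $D$ is invertible for almost every $(H,F)$.

Consider next the X channel. Fix $l$ and an invertible $F_l$. The map
$H_l\mapsto H_lF_l^{-1}$ is a linear bijection. Hence, for each $a$, the map
\begin{equation*}
    (H_l,v_1,\dots,v_{M-1}) \mapsto E_{la}
\end{equation*}
is linear and surjective, and $E_{la}$ is regular almost everywhere. The
determinant of the vectors in (X2) is a nonzero polynomial in
$(H_l,v_1,\dots,v_{M-1})$. Thus (X1) and (X2) hold for almost every
$(H_l,F_l,v_1,\dots,v_{M-1})$. By Fubini's theorem, almost every choice of
$v_1,\dots,v_{M-1}$ has the property that, for each $l\in[N]$, these conditions
hold for almost every $(H_l,F_l)$. \hfill\IEEEQED

\begin{thebibliography}{10}

\bibitem{cadambe08}
V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom
  of the {$K$}-user interference channel,'' {\em IEEE Trans. Inf. Theory},
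  vol.~54, Aug. 2008.

\bibitem{cadambe09}
V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and the degrees of
  freedom of wireless {$X$} networks,'' {\em IEEE Trans. Inf. Theory}, vol.~55,
  Sept. 2009.

\bibitem{vaze12a}
C.~S. Vaze and M.~K. Varanasi, ``The degree-of-freedom regions of {MIMO}
  broadcast, interference, and cognitive radio channels with no {CSIT},'' {\em
  IEEE Trans. Inf. Theory}, vol.~58, Aug. 2012.

\bibitem{tian13}
Y.~Tian and A.~Yener, ``Guiding blind transmitters: Degrees of freedom optimal
  interference alignment using relays,'' {\em IEEE Trans. Inf. Theory}, vol.~59,
  Aug. 2013.

\bibitem{frank14}
D.~Frank, K.~Ochs, and A.~Sezgin, ``A systematic approach for interference
  alignment in {CSIT}-less relay-aided {X}-networks,'' in {\em Proc. IEEE WCNC},
  2014.

\bibitem{cadambe09b}
V.~R. Cadambe and S.~A. Jafar, ``Degrees of freedom of wireless networks with
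  relays, feedback, cooperation, and full duplex operation,'' {\em IEEE Trans.
  Inf. Theory}, vol.~55, May 2009.

\bibitem{jeon11}
S.-W. Jeon, S.-Y. Chung, and S.~A. Jafar, ``Degrees of freedom region of a class
  of multisource {G}aussian relay networks,'' {\em IEEE Trans. Inf. Theory},
  vol.~57, May 2011.

\bibitem{shomorony14}
I.~Shomorony and A.~S. Avestimehr, ``Degrees of freedom of two-hop wireless
  networks: Everyone gets the entire cake,'' {\em IEEE Trans. Inf. Theory},
  vol.~60, May 2014.

\bibitem{motahari14}
A.~S. Motahari, S.~Oveis Gharan, M.~A. Maddah-Ali, and A.~K. Khandani, ``Real
  interference alignment: Exploiting the potential of single antenna systems,''
  {\em IEEE Trans. Inf. Theory}, vol.~60, Aug. 2014.

\bibitem{kleinbock02}
D.~Kleinbock, ``{Baker-Sprindzhuk} conjectures for complex analytic
  manifolds,'' {\em arXiv:math/0210369 [math.NT]}, Oct. 2002.

\bibitem{maddah10}
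M.~A. Maddah-Ali, ``On the degrees of freedom of the compound {MISO} broadcast
  channels with finite states,'' in {\em Proc. IEEE ISIT}, June 2010.

\bibitem{maddah15}
M.~A. Maddah-Ali and U.~Niesen, ``Cache-aided interference channels,'' {\em
  arXiv:1510.06121 [cs.IT]}, Oct. 2015.

\bibitem{ruzsa99}
I.~Z. Ruzsa, ``An analog of {F}reiman's theorem in groups,'' {\em
  Ast\'erisque}, vol.~258, 1999.

\bibitem{vaze12b}
C.~S. Vaze and M.~K. Varanasi, ``The degrees of freedom region and interference
  alignment for the {MIMO} interference channel with delayed {CSIT},'' {\em IEEE
  Trans. Inf. Theory}, vol.~58, July 2012.

\bibitem{weingarten07}
H.~Weingarten, S.~Shamai, and G.~Kramer, ``On the compound {MIMO} broadcast
  channel,'' in {\em Proc. Information Theory and Applications Workshop}, 2007.

\end{thebibliography}
\end{document}
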